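# Exact symplectic ferromagnetism and a first-order quantum phase transition in the Sp(2N) Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state multiplet of the half-filled Sp(2N) Hubbard model on any connected bipartite lattice with sublattice imbalance $D$. When the singlet repulsion $U_0$ exceeds the repulsion $U_2$ in the other channels, the ground states form a single multiplet with highest weight $(D,\dots,D)$. This realizes, at every interaction strength, one of the two symplectic ferromagnets that Cai and Wu predicted from Landau theory. For even $N$ and $U_0<U_2$, the ground state is a unique singlet whatever the imbalance. For extensive $D$, we prove that the transition at $U_0=U_2$ is of first order. For odd $N$, the second predicted ferromagnet appears just below this line on every finite imbalanced lattice.

## I. Introduction

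Itinerant ferromagnetism is easy to obtain in mean-field theory and hard to establish in a microscopic model, because correlations let fermions avoid one another without polarizing. Exact results are therefore rare [1]. One of the most general is Lieb's theorem [2]: the half-filled repulsive spin-$\frac12$ Hubbard model on a connected bipartite lattice has total spin $D/2$, where $D$ is the difference between the sizes of the two sublattices.

Fermions with higher spin can magnetize in more than one way. Spin-$\frac32$ atoms with contact interactions have an exact Sp(4) symmetry [3], which extends to Sp(2N) for $2N$ components if all non-singlet channels interact equally [4]. Cai and Wu [5] found two ferromagnets in the corresponding Landau theory. In the first, $N$ components gain particles equally and the other $N$ lose them. In the second, only one pair of components is polarized. The choice depends on the sign of a phenomenological quartic coefficient $v$, and neither state was shown to be the ground state of a microscopic Hamiltonian.

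On the half-filled square lattice, mean-field and saddle-point calculations give staggered magnetic order for $U_0>U_2$ and staggered quadrupolar order for $U_0<U_2$, with a first-order boundary [3,6]. The sign-free region of Refs. [3,4] requires $U_0\le0$. The closest rigorous results concern attractive SU(N) fermions [7], SU(N) flat bands [8], and multi-orbital spin-$\frac12$ models [9].

In this paper, we treat the lattice problem without approximation. Let the lattice have $L$ sites, and let $N\ge2$ and $U_2\ge0$. We prove four statements at half filling.

1. For every $U_0>U_2$, the ground states form one irreducible Sp(2N) multiplet with highest weight $(D,\dots,D)$. For $D>0$ this is the first ferromagnet of Ref. [5].
2. For even $N$ and every $U_0<U_2$, the ground state is a unique singlet. For $N=2$ and $-3U_2\le U_0<U_2$, spontaneous magnetization is also excluded in the thermodynamic limit, at every temperature.
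3. If $D/L\to m>0$, the ground-state energy density has a kink at $U_0=U_2$. The density of on-site singlet pairs jumps there by at least $\lfloor N/2\rfloor m^2/N$.
4. For odd $N$ and $U_2>0$, there is a $\delta>0$, depending on the finite system, such that for $U_2-\delta<U_0<U_2$ the ground states form one multiplet $(D,0,\dots,0)$. For $D>0$ this is the second ferromagnet of Ref. [5].

For spin $\frac32$, the first three statements locate the ferromagnetic region exactly within the whole repulsive quadrant. In contrast to spin $\frac12$, repulsion and imbalance together do not guarantee a moment. As in Ref. [2], ferromagnetism here means a net moment, which need not be saturated.

Our method treats the auxiliary-field propagator as a diffusion on a Lie group. Such diffusions were combined with invariant cones in Ref. [10] to prove ground-state uniqueness in other Hubbard models. The role of indefinite forms in the sign problem was identified in Ref. [11]. We add a norm inequality that compares all symmetry sectors at once and identifies the lowest one.

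## II. A symmetry criterion for the ground-state multiplet

In this section, we derive a criterion that does not depend on the details of the model.

Let a compact connected group $\mathcal K$ act unitarily on a finite-dimensional Hilbert space, and let $\mathcal A$ be the algebra of operators commuting with it. Let $\Gamma$ represent a matrix Lie group $G$ by operators in $\mathcal A$, with $\Gamma(e^Y)=e^{\hat Y}$. Consider a Hermitian operator

$$H=-\hat Y_0-\sum_{j=1}^r\hat Y_j^2, \tag{1}$$

where all $Y_j$ lie in the real Lie algebra of $G$. We impose two conditions.

**(C1)** The operators $\hat Y_0,\dots,\hat Y_r$ and the identity generate $\mathcal A$.

**(C2)** There are a highest-weight vector $\Phi$ of $\mathcal K$, of weight $\mu$, and a constant $c>0$ such that $\langle\Phi,\Gamma(g)\Phi\rangle$ is real and

$$\langle\Phi,\Gamma(g)\Phi\rangle\ge c\,\|\Gamma(g)\|\qquad\text{for all }g\in G. \tag{2}$$

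*Under these conditions, the ground states of $H$ form exactly one irreducible multiplet, with highest weight $\mu$.*

The proof has four steps.

**Auxiliary fields.** Let $g_\beta\in G$ solve the Stratonovich equation

$$dg=g\Big(Y_0\,d\beta+\sqrt2\sum_{j\ge1}Y_j\circ dw_j\Big),\qquad g_0=1,$$

with independent Brownian motions $w_j$. Then $\Gamma(g_\beta)$ solves the same linear equation with the $\hat Y_j$. It has finite moments, and Itô's formula gives

$$e^{-\beta H}=\mathbb E\,\Gamma(g_\beta). \tag{3}$$

Let $\mathcal S$ be the union over $\beta\ge0$ of the supports of the laws of $g_\beta$. The increments are independent and stationary, so $\mathcal S$ is a semigroup containing $1$. The complex span $\mathcal B$ of $\Gamma(\mathcal S)$ is therefore a subalgebra of $\mathcal A$.

Suppose a linear functional $\ell$ vanishes on $\mathcal B$. Then the continuous process $\ell(\Gamma(g_\beta))$ vanishes, and so does its quadratic variation,

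$$2\int_0^\beta\sum_{j\ge1}|\ell(\Gamma(g_s)\hat Y_j)|^2\,ds.$$

Taking $s\to0$ gives $\ell(\hat Y_j)=0$, so $\hat Y_j\in\mathcal B$ for $j\ge1$. Equation (3) gives $H\in\mathcal B$, and hence $\hat Y_0\in\mathcal B$. By (C1),

$$\operatorname{span}\Gamma(\mathcal S)=\mathcal A. \tag{4}$$

**A ground state of weight $\mu$.** Let $E_0$ be the lowest eigenvalue and $\Pi$ its spectral projector. Equations (2) and (3) imply

$$c\,e^{-\beta E_0}\le c\,\mathbb E\|\Gamma(g_\beta)\|\le\langle\Phi,e^{-\beta H}\Phi\rangle. \tag{5}$$

Letting $\beta\to\infty$ shows that $\Psi=\Pi\Phi\ne0$. This step uses only the inequality (2). Since $\Pi\in\mathcal A$, the ground state $\Psi$ is a highest-weight vector of weight $\mu$.

**Strict positivity.** Let $\mathcal Z$ be the closure of $\{s\Gamma(g):s\ge0,\ g\in G\}$. It is stable under left and right multiplication by $\Gamma(G)$, and $\langle\Phi,Z\Phi\rangle\ge c\|Z\|$ for $Z\in\mathcal Z$. With two independent diffusions,

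$$\langle\Psi,Z\Psi\rangle=\lim_{\beta\to\infty}e^{2\beta E_0}\,\mathbb E\langle\Phi,\Gamma(g_\beta)Z\Gamma(g'_\beta)\Phi\rangle\ge0.$$

Suppose $\langle\Psi,Z\Psi\rangle=0$. The nonnegative quantity $\langle\Psi,\Gamma(g_\beta)Z\Gamma(g'_{\beta'})\Psi\rangle$ then has mean zero for all $\beta,\beta'$. By continuity it vanishes on $\mathcal S\times\mathcal S$. Equation (4) gives $\langle\Psi,XZX'\Psi\rangle=0$ for all $X,X'\in\mathcal A$.

The vectors $\Psi$ and $\Phi$ are highest-weight vectors of equivalent multiplets, so some $X'\in\mathcal A$ maps $\Psi$ to $\Phi$. Taking $X=X'^\dagger$ gives $\langle\Phi,Z\Phi\rangle=0$, hence $Z=0$. Thus $\langle\Psi,Z\Psi\rangle>0$ for every nonzero $Z\in\mathcal Z$.

**Uniqueness.** Suppose a ground state $u\ne0$ is orthogonal to the multiplet generated by $\Psi$. By compactness and strict positivity, the maximum

$$\kappa=\max_{Z\in\mathcal Z,\ \|Z\|=1}\frac{|\langle u,Zu\rangle|}{\langle\Psi,Z\Psi\rangle}$$

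is attained at some $Z_*$. It is positive because $1\in\mathcal Z$. Let $\theta$ be the phase of $\langle u,Z_*u\rangle$. The function

$$\kappa\langle\Psi,Z_*\Gamma(g)\Psi\rangle-\operatorname{Re}\big[e^{-i\theta}\langle u,Z_*\Gamma(g)u\rangle\big]$$

is nonnegative on $G$ and vanishes at $g=1$. Since $u$ and $\Psi$ have the same energy, Eq. (3) shows that its mean at $g=g_\beta$ is zero. It therefore vanishes on $\mathcal S$.

The modulus of the bracket cannot exceed the first term, so the bracket is real on $\mathcal S$. By Eq. (4),

$$\kappa\langle\Psi,Z_*X\Psi\rangle=e^{-i\theta}\langle u,Z_*Xu\rangle\qquad\text{for all }X\in\mathcal A.$$

Choose for $X$ the orthogonal projector onto the multiplet of $\Psi$. The left side is positive and the right side is zero. This contradiction proves the criterion.

## III. Multi-component fermionic models with Sp(2N) symmetry

In this section, we define the model and bring it into the form (1).

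### A. The Sp(2N) Hubbard model

The lattice consists of nonempty sublattices $A$ and $B$, with $L=|A|+|B|$ and $D=|A|-|B|\ge0$. We set $\varepsilon_x=1$ on $A$ and $\varepsilon_x=-1$ on $B$. The hopping matrix $t$ is Hermitian, possibly complex, and connects only opposite sublattices. Its nonzero entries form a connected graph.

We label the components by $\sigma=\pm1,\dots,\pm N$ and reserve $\alpha$ for positive values. The Hamiltonian is

$$H=\sum_{xy\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}+\sum_x\Big[\frac{U_2}2n_x(n_x-1)+(U_0-U_2)P_x^\dagger P_x-\mu_{\rm c}n_x\Big], \tag{6}$$

where $P_x^\dagger=N^{-1/2}\sum_\alpha c^\dagger_{x\alpha}c^\dagger_{x,-\alpha}$ creates a singlet pair. The chemical potential takes its particle-hole symmetric value

$$\mu_{\rm c}=\Big(N-\frac12\Big)U_2+\frac{U_0-U_2}{2N}.$$

We work in the full Fock space. The ground states in statements 1, 2 and 4 will turn out to have $NL$ particles. For $N=2$, Eq. (6) is the general spin-$\frac32$ Hubbard model [3].

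The commuting generators of Sp(2N) are $M_\alpha=\sum_xM_{x\alpha}$, with $M_{x\alpha}=n_{x\alpha}-n_{x,-\alpha}$. A multiplet is labelled by their eigenvalues $\mu_1\ge\dots\ge\mu_N\ge0$ on its highest-weight vector.

Introduce the pseudospin $\eta_x^+=\eta_x^1+i\eta_x^2=\sqrt N P_x^\dagger$ and $\eta_x^3=(n_x-N)/2$. Up to a constant linear in $U_0$ and $U_2$,

$$H=\hat T+aR+b\sum_x(\eta_x^3)^2,\qquad a=\frac{U_0-U_2}N,\quad b=2U_2. \tag{7}$$

Here $\hat T$ is the hopping term and

$$R=\sum_x\big[(\eta_x^1)^2+(\eta_x^2)^2\big]=\sum_x(\eta_x^+\eta_x^--\eta_x^3).$$

### B. The auxiliary-field groups

For each $\alpha$, form the $2L$-component Nambu operator $f_\alpha=(c_{x\alpha},c^\dagger_{x,-\alpha})_x$, and put $\hat X=\sum_\alpha f_\alpha^\dagger Xf_\alpha$. Let $\tau^j$ be the Pauli matrices in Nambu space and $\tau_x^j$ their restrictions to site $x$. Then

$$T=\operatorname{diag}(t,-t^{\mathsf T}),\qquad \eta_x^j=\tfrac12\hat\tau_x^j,\qquad M_\alpha=f_\alpha^\dagger f_\alpha-L.$$

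The matrices $T$ and $\tau_x^j$ belong to $\mathfrak{sp}(2L,\mathbb C)$, defined by the form $\mathcal J=i\tau^2$. A matrix $g$ acts on the Fock space of one $f_\alpha$ through its exterior powers, which we denote by $\gamma(g)$. We set $\Gamma(g)=\gamma(g)^{\otimes N}$.

We use two classical dualities [12]:

- The operators $\hat X$ with $X\in\mathfrak{sp}(2L,\mathbb C)$ generate the full commutant of Sp(2N).
- Those with $X=\operatorname{diag}(y,-y^{\mathsf T})$, $y\in\mathfrak{gl}(L,\mathbb C)$, generate the full commutant of U(2N).

Equation (7) has the form (1), with $Y_0=-T$ and the remaining $Y_j$ given by

$$\tfrac12\sqrt{-a}\,\tau_x^1,\qquad \tfrac12\sqrt{-a}\,\tau_x^2,\qquad \tfrac i2\sqrt b\,\tau_x^3.$$

Define

$$G=\{g\in\mathrm{Sp}(2L,\mathbb C):g^\dagger\Xi g=\Xi\},\qquad
\Xi=\begin{cases}\varepsilon,&a\ge0,\\ \varepsilon\tau^3,&a<0.\end{cases} \tag{8}$$

Each $Y_j$ is either Hermitian and anticommutes with $\Xi$, or anti-Hermitian and commutes with it. All of them therefore lie in the Lie algebra of $G$. The two cases give different real forms: the quaternionic group $\mathrm{Sp}(|A|,|B|)$ and the split group $\mathrm{Sp}(2L,\mathbb R)$.

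Let $\omega_\pm$ be the Slater determinant that fills the $\pm1$ eigenspace of $\Xi$. We choose a reference state $\Omega$ with $M_\alpha=d$ for all $\alpha$:

$$\begin{aligned}
a\ge0:&\qquad\Omega=\omega_+^{\otimes N},&&d=D,\\
a<0,\ N\text{ even}:&\qquad\Omega=\omega_+^{\otimes N/2}\otimes\omega_-^{\otimes N/2},&&d=0.
\end{aligned} \tag{9}$$

The first is a Néel state, with the positive components on $A$ and the negative ones on $B$. The second is a staggered quadrupolar state, with half of the pairs $(\alpha,-\alpha)$ on each sublattice. Both contain $NL$ physical particles.

The group $G$ is real algebraic and closed under adjoints, so it admits a polar decomposition $g=ke^Y$. Here $k\in G$ is unitary and commutes with $\Xi$, while $Y$ is a Hermitian element of the Lie algebra and anticommutes with $\Xi$.

If $k_\pm$ are the two blocks of $k$, then $\gamma(k)\omega_\pm=(\det k_\pm)\omega_\pm$. For $a\ge0$, the block $k_+$ is symplectic, so $\det k_+=1$. For $a<0$, we have $\det k_+\det k_-=\det k=1$. In both cases $\Gamma(k)\Omega=\Omega$.

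The diagonal blocks of $e^Y$ are those of $\cosh Y$. Each has determinant $\prod_{\lambda>0}\cosh\lambda$, where $\lambda$ runs over the positive eigenvalues of $Y$. There are at most $L$ of these, and $\|\Gamma(g)\|=\prod_{\lambda>0}e^{N\lambda}$. Therefore

$$\langle\Omega,\Gamma(g)\Omega\rangle=\prod_{\lambda>0}\cosh^N\lambda\ \ge\ 2^{-NL}\|\Gamma(g)\|. \tag{10}$$

### C. The two-orbital form of the spin-3/2 model

For $N=2$, regard $(c_1,c_2)$ and $(-c_{-2},c_{-1})$ as the spin doublets of two orbitals. Let $\mathbf S_{xi}$ be the spin of orbital $i$ and $q_{xi}$ its occupation minus one. Since $\eta_x^+$ creates an inter-orbital singlet,

$$\eta_x^+\eta_x^--\eta_x^3=\tfrac12(q_{x1}q_{x2}+1)-2\,\mathbf S_{x1}\cdot\mathbf S_{x2}.$$

Up to a constant, Eq. (7) becomes

$$H=\hat T+\sum_x\Big[\frac U2(q_{x1}^2+q_{x2}^2)+Vq_{x1}q_{x2}+J\,\mathbf S_{x1}\cdot\mathbf S_{x2}\Big], \tag{11}$$

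with $U=U_2$, $V=(U_0+3U_2)/4$ and $J=U_2-U_0$. Thus $J=4(U-V)$, which solves the SO(5) condition $f_1=f_2$ of Ref. [5]. Our results therefore also apply to the two-orbital model studied there, on its SO(5) line.

## IV. Symplectic ferromagnetism and the quantum phase transition

### A. The ground states and their symmetries

We now verify (C1) and (C2) with $\mathcal K=\mathrm{Sp}(2N)$, for $a\ne0$ in the two cases of Eq. (9).

**Condition (C1).** The algebra $\mathfrak{sp}(2L,\mathbb C)$ is the sum of one $\mathfrak{sl}_2$ per site and one block $\mathfrak m_{xy}\cong\mathbb C^2\otimes\mathbb C^2$ per pair of sites. The matrices $\tau_x^1$ and $\tau_x^2$ generate the on-site algebras.

On a bond, $[\tau_x^3,[\tau_y^3,T]]$ is a nonzero element of $\mathfrak m_{xy}$. This block is irreducible under the two on-site algebras, so all of it is generated. For distinct sites, $[\mathfrak m_{xy},\mathfrak m_{yz}]=\mathfrak m_{xz}$. Connectivity then gives every block, and the first duality gives (C1).

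**Condition (C2).** Let $Q$ project onto the sum of all multiplets with highest weight $\mu=(d,\dots,d)$, and put $\Phi=Q\Omega$. Since $\Omega$ has weight $\mu$, the vector $\Phi$ is a highest-weight vector if it is nonzero. Also $Q$ commutes with $\Gamma(G)$, so $\Gamma(k)\Phi=\Phi$.

Because $Y$ anticommutes with $\Xi$, its kernel has dimension at least $|\operatorname{Tr}\Xi|=2d$. This minimum is attained in both cases:

- For $a\ge0$, take $\operatorname{diag}(y,-y^{\mathsf T})$, where $y$ joins each $B$ site to a different $A$ site.
- For $a<0$, take $\tau^1$.

The minimum is therefore attained on a dense set of $Y$. By continuity, it suffices to prove Eq. (2) on that set.

For such $Y$, let $\Pi_Y$ project onto the largest eigenvalue of $\hat Y$. In its range, each $f_\alpha$ fills the $L-d$ positive modes and leaves the $L-d$ negative modes empty. Hence $|M_\alpha|\le d$ on this Sp(2N)-invariant subspace.

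The vector $\Pi_Y\Omega$ has all $M_\alpha=d$. Every raising operator increases some $M_\alpha$ and must annihilate it. It is thus a highest-weight vector of weight $\mu$, and

$$\Pi_Y\Phi=Q\Pi_Y\Omega=\Pi_Y\Omega.$$

Applying Eq. (10) to $e^{sY}$ with $s\to\infty$ gives $\|\Pi_Y\Omega\|^2\ge2^{-NL}$. Since $e^{\hat Y}$ is positive,

$$\langle\Phi,\Gamma(g)\Phi\rangle=\langle\Phi,e^{\hat Y}\Phi\rangle\ge\|\Gamma(g)\|\,\|\Pi_Y\Phi\|^2\ge2^{-NL}\|\Gamma(g)\|.$$

This is (C2). The ground states therefore form a single multiplet, with

$$\mu=\begin{cases}(D,\dots,D),&U_0>U_2,\\ (0,\dots,0),&U_0<U_2,\ N\text{ even}.\end{cases} \tag{12}$$

The multiplet is generated by $\Pi Q\Omega$, so it has $NL$ particles. This proves statement 1 and the first part of statement 2.

To compare with Landau theory, consider the antiunitary map $c_{x\sigma}\to\varepsilon_x\operatorname{sgn}(\sigma)c^\dagger_{x,-\sigma}$. It preserves $H$ and every $M_\alpha$. Whenever the ground multiplet is unique, it therefore fixes the highest-weight state up to a phase. It also sends $n_{x\sigma}$ to $1-n_{x,-\sigma}$, so in that state

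$$\sum_x\langle n_{x,\pm\alpha}\rangle=\frac{L\pm\mu_\alpha}2. \tag{13}$$

For $U_0>U_2$, the $N$ majority components have mean population $|A|$ and the others have $|B|$. This is the $v>0$ ferromagnet of Ref. [5]. For $D>0$ its order-parameter manifold is Sp(2N)/U(N). The case $U_2=0$ is included, so singlet repulsion alone produces it.

### B. Absence of magnetization for spin 3/2

A singlet ground state in finite volume does not by itself exclude ferromagnetism in the thermodynamic limit. For $N=2$ we exclude it by Gaussian domination, following the idea of Kubo and Kishi [13].

Assume $-3U_2\le U_0<U_2$, so that $V\ge0$ and $J>0$ in Eq. (11). Define

$$Z(h_1,h_2)=\operatorname{Tr}e^{-\beta(H-h_1M_1-h_2M_2)}.$$

Since $M_1-M_2=2\sum_x(S^z_{x1}+S^z_{x2})$, completing squares gives

$$\begin{aligned}
H-h(M_1-M_2)={}&K_1+K_2-\frac{2Lh^2}J\\
&+\sum_x\Big[\frac V2(q_{x1}+q_{x2})^2+\frac J2\Big(\mathbf S_{x1}+\mathbf S_{x2}-\frac{2h}J\mathbf e_z\Big)^2\Big].
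\end{aligned}$$

Here $K_i$ is the hopping of orbital $i$ plus $\frac12\sum_x[(U-V)q_{xi}^2-J\mathbf S_{xi}^2]$.

Apply the Trotter formula and decouple each square by $e^{-sX^2/2}=\mathbb E\,e^{i\sqrt s\,\xi X}$, where $\xi$ is a standard Gaussian. For fixed auxiliary fields, the trace equals $e^{2\beta Lh^2/J}w^2$ times a phase, and this phase is $1$ at $h=0$. The number $w$ does not depend on $h$. It is the one-orbital trace of a product of factors $e^{-sK}$, $e^{i\varphi q_x}$ and $e^{i\varphi S_x^j}$.

The antiunitary particle-hole map $c_x\to\varepsilon_xc_x^\dagger$ on one orbital preserves $K$ and reverses $q_x$ and $\mathbf S_x$. It commutes with every factor, so $w$ is real and $w^2\ge0$. Dropping the phase yields

$$Z(h,-h)\le e^{2\beta Lh^2/J}Z(0,0).$$

The function $\ln Z$ is convex, and it is even in each field by Sp(4) symmetry. Hence

$$0\le\frac1{\beta L}\ln\frac{Z(h_1,h_2)}{Z(0,0)}\le\frac{2\max(h_1^2,h_2^2)}{U_2-U_0}. \tag{14}$$

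The bound is uniform in volume and temperature. Any uniform field coupled to the ten generators can be rotated to this form. The spontaneous magnetization therefore vanishes at all temperatures, including zero, which completes statement 2.

### C. The first-order transition

At $a=0$, the Hamiltonian has U(2N) symmetry. We construct two of its ground states whose singlet-pair densities differ.

Let $\Omega$ be the Néel state. By Eq. (10) and the argument of Eq. (5), $\Pi\Omega\ne0$. Let $\Psi_0$ be this vector after normalization.

For two independent propagators $g,g'$, define on a single Nambu copy

$$w=\langle\omega_+,\gamma(gg')\omega_+\rangle>0,\qquad
m_x=w^{-1}\langle\omega_+,\gamma(g)M_x\gamma(g')\omega_+\rangle.$$

The $f$ number is conserved, so $\sum_xm_x=D$.

Each $m_x$ is real. Indeed, the two relations defining $G$ give $\bar g=(\Xi\mathcal J)^{-1}g(\Xi\mathcal J)$. The matrix $\Xi\mathcal J$ consists of on-site unitary blocks of determinant one. Thus $\gamma(\Xi\mathcal J)$ fixes $\omega_+$ and commutes with $M_x$, and complex conjugation in the occupation basis leaves $m_x$ unchanged.

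All $N$ copies see the same propagators. For $\alpha\ne\alpha'$, this gives

$$\sum_x\langle M_{x\alpha}M_{x\alpha'}\rangle_{\Psi_0}
=\lim_{\beta\to\infty}\frac{\mathbb E\big[w^N\sum_xm_x^2\big]}{\mathbb E[w^N]}\ge\frac{D^2}L, \tag{15}$$

where the last step is the Cauchy–Schwarz inequality.

Put $s_{x\sigma}=n_{x\sigma}-\frac12$. In any state with a definite particle number in each component, such as $\Psi_0$,

$$\langle R\rangle=\sum_{x\alpha}\Big(\langle s_{x\alpha}s_{x,-\alpha}\rangle+\frac14\Big).$$

Exchanging the components $-1$ and $2$ produces another ground state. It changes $\langle R\rangle$ by

$$\sum_x\langle s_{x1}s_{x2}+s_{x,-1}s_{x,-2}-s_{x1}s_{x,-1}-s_{x2}s_{x,-2}\rangle_{\Psi_0}.$$

The state $\Psi_0$ is invariant up to sign under the exchange $1\leftrightarrow2$. Applying this to the last two terms turns the sum into $\sum_x\langle M_{x1}M_{x2}\rangle_{\Psi_0}$.

Performing the $\lfloor N/2\rfloor$ disjoint exchanges $-1\leftrightarrow2$, $-3\leftrightarrow4,\dots$ therefore gives a ground state $\Psi_1$ with

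$$\langle R\rangle_{\Psi_1}-\langle R\rangle_{\Psi_0}\ge\Big\lfloor\frac N2\Big\rfloor\frac{D^2}L. \tag{16}$$

Let $e(\Delta)$ be the half-filled ground-state energy per site at fixed $U_2$, with $\Delta=U_0-U_2$. Use $\Psi_0$ as a trial state for $\Delta>0$ and $\Psi_1$ for $\Delta<0$. Adding the two variational bounds gives

$$e(\Delta)+e(-\Delta)-2e(0)\le-\frac{\lfloor N/2\rfloor}N\Big(\frac DL\Big)^2|\Delta|. \tag{17}$$

This holds for every $\Delta$ and every lattice, so it survives any thermodynamic limit with $D/L\to m$. The limiting function is concave, and its one-sided derivatives obey

$$e'(0^-)-e'(0^+)\ge\frac{\lfloor N/2\rfloor}N\,m^2. \tag{18}$$

Up to a constant, $e'$ is the mean density $\langle P^\dagger P\rangle$ of singlet pairs. This proves statement 3.

For example, the two-dimensional Lieb lattice has $m=1/3$. For spin $\frac32$ and any $U_2>0$, the singlet density drops by at least $1/18$ as $U_0$ rises through $U_2$. At the same point, the ground-state moment $\mu_\alpha/L$ jumps from $0$ to $1/3$.

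### D. Higher-spin fermions with odd N

For odd $N$, the second state in Eq. (9) does not exist. We use degenerate perturbation theory around $a=0$, assuming $U_2>0$.

**The unperturbed space.** Apply Sec. II with $\mathcal K=\mathrm U(2N)$ and with the subgroup of $G$ that is block diagonal in Nambu space. The matrices $T$ and $\tau_x^3$ generate $\mathfrak{gl}(L,\mathbb C)$ by connectivity, so the second duality gives (C1).

For (C2), repeat Sec. IV A with $Y=\operatorname{diag}(y,-y^{\mathsf T})$. A generic $y$ has $|B|$ positive and $|B|$ negative eigenvalues. Each component therefore has between $|B|$ and $|A|$ particles in the range of $\Pi_Y$. The vector $\Pi_Y\Omega$ saturates these bounds, so it is a U(2N) highest-weight vector, and the rest of the argument is unchanged.

The space $\mathcal V$ to be split is thus irreducible, with highest-weight vector $\Psi_0$. Its SU(2N) Young diagram is a rectangle with $N$ rows and $D$ columns. If $D=0$, it is a nondegenerate singlet, which persists for small $a$. We now assume $D>0$.

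**Branching.** We use Littlewood's rule [14]. For a diagram $\lambda$ with at most $N$ rows, the multiplicity of the Sp(2N) multiplet $\mu$ is $\sum_\nu c^\lambda_{\mu\nu}$. The sum runs over diagrams $\nu$ whose columns all have even length, and $c^\lambda_{\mu\nu}$ is the Littlewood–Richardson coefficient.

For a rectangle, this coefficient is $1$ if $\nu$ is the rotated complement of $\mu$, and $0$ otherwise. For odd $N$, the space $\mathcal V$ therefore consists of one copy of each multiplet

$$\mu=(D,k_1,k_1,k_2,k_2,\dots),\qquad D\ge k_1\ge\dots\ge k_{(N-1)/2}\ge0. \tag{19}$$

**The splitting.** Put $E_{\sigma\sigma'}=\sum_xc^\dagger_{x\sigma}c_{x\sigma'}$ and $j_{\sigma\rho}=\operatorname{sgn}(\sigma)\delta_{\sigma,-\rho}$. The Sp(2N) Casimir operator is

$$C=\sum E_{\sigma\sigma'}E_{\sigma'\sigma}-\sum j_{\sigma\rho}\,\bar j_{\sigma'\rho'}E_{\sigma\sigma'}E_{\rho\rho'},$$

with eigenvalues $\sum_\alpha\mu_\alpha(\mu_\alpha+2N+2-2\alpha)$. Its first term is constant on $\mathcal V$. Up to constants, both $C$ and $R$ are sesquilinear in the antisymmetric tensor $j$.

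Consider their expectations in a rotated state $u\Psi_0$, with $u\in\mathrm U(2N)$. These are sesquilinear forms evaluated on the oppositely rotated tensor $j'$. The forms are invariant under U(N)×U(N), which fixes $\Psi_0$ up to a phase.

Under this subgroup, the blocks $j'_{++}$, $j'_{+-}$ and $j'_{--}$ carry inequivalent irreducible representations. By Schur's lemma, each form is a linear combination of their squared Hilbert–Schmidt norms. Since $j'$ is unitary and antisymmetric, these equal $z$, $N-z$ and $z$ for a single number $z\ge0$. Therefore

$$\langle R\rangle=r_0+r_1z,\qquad\langle C\rangle=c_0+c_1z.$$

An operator on an irreducible representation is determined by its expectations in the coherent states $u\Psi_0$ [15]. By Eq. (19), $C$ is not constant on $\mathcal V$, so $c_1\ne0$. The state $\Psi_0$ has $z=0$ and maximizes $C$, so $c_1<0$. Equation (16) gives $r_1>0$. Hence, on $\mathcal V$,

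$$\Pi R\,\Pi=\text{const}-\frac{r_1}{|c_1|}\,C. \tag{20}$$

For $a<0$, the first-order energy increases with $C$. Among the multiplets (19), its unique minimum is $\mu=(D,0,\dots,0)$. The finite system has a gap above $\mathcal V$, so this multiplet is the exact ground multiplet for all sufficiently small negative $a$. This proves statement 4.

By Eq. (13), one component gains $D/2$ particles on average, its partner loses as many, and the others stay half filled. This is the $v<0$ ferromagnet of Ref. [5]. It also shows that statement 2 cannot be extended to any odd $N$.

## V. Conclusion and outlook

We have shown that symplectic ferromagnetism is an exact property of the half-filled Sp(2N) Hubbard model on imbalanced bipartite lattices, for all $U_0>U_2\ge0$. For repulsive spin-$\frac32$ fermions on a lattice with extensive imbalance, the ferromagnet ends exactly at $U_0=U_2$. A first-order transition leads from it to a phase without spontaneous magnetization. For odd $N$, both ferromagnets of Ref. [5] occur in one microscopic model.

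Two questions remain open within this model. We have not shown that the interval in statement 4 survives the thermodynamic limit, and the bound (14) is proved only for $N=2$. Our results also do not cover the continuum gas or thermal critical behavior. On the latter, the one-loop analysis of Ref. [16] finds no stable fixed point for an antisymmetric O(5) order parameter, in disagreement with the fixed point proposed in Ref. [5].
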